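\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Realization of families of residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Heinzer asked which indexed families of fields are the residue fields of a zero-dimensional commutative ring. We solve this problem for countable families of fields of cardinality at most $\aleph_1$: such a family occurs if and only if it can be well ordered so that each finite system of polynomial equations over $\Z$ that is unsolvable in some member is unsolvable in a last member. We also characterize the realizable families of fewer than $2^{\aleph_0}$ countable fields, and those of arbitrarily many absolutely algebraic fields. When the spectrum is prescribed, we show that the necessary condition of Heinzer, Lantz and Wiegand is sufficient for algebraic extensions of a countable field on every metrizable Stone space, and that none of these hypotheses can be omitted. Finally, realizability is $\Sig$-complete, even for sequences of subfields of $\overline{\F}_p$, so the well-ordering criterion has the least possible logical complexity.
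\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rings are assumed to be commutative with identity, and homomorphisms preserve the identity. Hochster \cite{Hoc} determined which topological spaces are prime spectra. This article concerns the corresponding question for the fields attached to the points of a spectrum. Call an indexed family of fields $(K_i)_{i\in I}$ {\it realizable} if there is a zero-dimensional ring $R$ whose maximal ideals can be listed, without repetition, as $(\m_i)_{i\in I}$ with $R/\m_i\cong K_i$. In 1992, Gilmer and Heinzer \cite{GH} posed the problem of characterizing the realizable families. The restriction on dimension loses nothing, since every ring has the same residue fields at prime ideals as its universal von Neumann regular ring \cite{Wie}. Thus the problem is to find the families of residue fields of affine schemes.

A finite family is realized by its product. Gilmer and Heinzer proved, more generally, that a family is realizable if it has finitely many members such that every member contains a copy of one of them. They obtained converse results for finite fields and for finite extensions of a fixed field. Heinzer, Lantz and Wiegand \cite{HLW} then asked when a family $(K_x)_{x\in X}$ of extensions of a field $F$, indexed by a Stone space $X$, is realized by an $F$-algebra with spectrum $X$. They observed that each finite extension of $F$ in $K_x$ must embed in $K_y$ for all $y$ near $x$, and they gave partial converses and examples, with emphasis on spaces that are countable or have a single accumulation point. To our knowledge both problems have remained open.

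Suppose the $K_x$ lie in one field $\Omega$ and each set $\{x:a\in K_x\}$ is open. Then the locally constant functions $g:X\to\Omega$ with $g(x)\in K_x$ form a ring that realizes the family. Function rings of this kind go back to Arens and Kaplansky \cite{AK}, and this one is a patch algebra in the sense of Cossu and Olberding \cite{CO}. For an abstract family there are two difficulties: no topology is given, and there is no ambient field in which to compare the $K_i$. We obtain the topology from a well-ordering of $I$. In place of the ambient field, we patch finitely generated subrings of the $K_i$ along finer and finer clopen partitions, using homomorphisms that need not be injective.

Our main result, Theorem~\ref{thm: countable}, states that {\it a countable family of fields of cardinality at most $\aleph_1$ is realizable if and only if it can be well ordered so that each finite system of polynomial equations over $\Z$ that is unsolvable in some member is unsolvable in a last member.} With one more condition, the criterion extends to families of fewer than $2^{\aleph_0}$ countable fields (Theorem~\ref{thm: scattered}). For these families realizability does not depend on how often each field is repeated, whereas repeating one field $2^{\aleph_0}$ times can make a nonrealizable family realizable (Corollary~\ref{cor: multiplicities} and Example~\ref{ex: multiplicities}). One might hope to replace the existence of a well-ordering by something easier to test, such as a compactness condition. Theorem~\ref{thm: complete} rules this out: the realizable sequences of subfields of $\overline{\F}_p$ form a $\Sig$-complete set.

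For a prescribed spectrum, we prove that the condition of Heinzer, Lantz and Wiegand is sufficient whenever $X$ is metrizable, $F$ is countable and the $K_x$ are algebraic (Theorem~\ref{thm: metrizable}). The conclusion can fail if any one of the three hypotheses is dropped. Algebraic families on countable spaces are already studied in \cite{HLW}, and we claim no priority in that case. From the metrizable case we deduce that a family of absolutely algebraic fields, of any size, is realizable exactly when its index set has a Stone topology in which solvability of equations is an open condition (Theorem~\ref{thm: algebraic}). We do not give a criterion for arbitrary families of $2^{\aleph_0}$ or more transcendental fields, for arbitrary uncountable families of uncountable fields, or for fields of cardinality greater than $\aleph_1$. The bound $\aleph_1$ in the main result cannot be raised in ZFC (Example~\ref{ex: CH}).

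Section~\ref{sec: prelim} fixes terminology, and Section~\ref{sec: patching} contains the three ring constructions on which the paper rests. The well-ordering criterion is proved in Section~\ref{sec: criterion}. We treat algebraic families in Section~\ref{sec: algebraic} and determine the complexity of the problem in Section~\ref{sec: complexity}.

\section{Notation and preliminary facts}\label{sec: prelim}

In order to handle the two problems together, we fix a countable Noetherian ring $D$. The problem of Gilmer and Heinzer is the case $D=\Z$, and that of Heinzer, Lantz and Wiegand is the case in which $D$ is a field. A {\it $D$-field} is a $D$-algebra that is a field. Homomorphisms between $D$-algebras are $D$-linear, and index sets of families are nonempty.

\begin{definition}
A zero-dimensional $D$-algebra $R$ {\it realizes} a family $(K_i)_{i\in I}$ of $D$-fields if there is a bijection $I\to\Spec(R)$, $i\mapsto\m_i$, with $R/\m_i\cong K_i$ for all $i$. If $I$ is a topological space and the bijection can be taken to be a homeomorphism, then $R$ realizes the family {\it on $I$}.
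\end{definition}

\subsection{Regular rings and Stone spaces}\label{subsec: Stone}
By a {\it regular} ring we mean a von Neumann regular ring. This is the same as a reduced zero-dimensional ring, or a ring whose localizations at prime ideals are fields. Factoring out the nilradical, we always take a realizing ring to be regular. Each principal ideal of a regular ring $R$ is generated by an idempotent, and $X=\Spec(R)$ is a {\it Stone space}, that is, a compact Hausdorff space with a basis of clopen sets; see \cite{Pie}. For $x\in X$ we write $\m_x$ for the corresponding ideal and $a(x)$ for the image of $a\in R$ in $R/\m_x$. The zero set of each $a\in R$ is clopen. A Stone space is metrizable if and only if it has countably many clopen sets.

A space is {\it scattered} if every nonempty subspace has an isolated point. A compact Hausdorff space with fewer than $2^{\aleph_0}$ points is scattered, and a countable one is a metrizable Stone space; see \cite[\S8]{Sem}. On a scattered compact Hausdorff space the Cantor--Bendixson rank is an ordinal-valued function $\rk$ with the following properties.
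\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Each point $x$ has a neighborhood in which all other points have rank less than $\rk(x)$.
\item\label{R2} On each nonempty closed set the rank has a maximum, attained at only finitely many points.
\end{enumerate}
The second follows from the first by covering the closed set with finitely many such neighborhoods of its points.

\subsection{Systems of equations}
A {\it system} over a ring $A$ is a finite set of polynomials with coefficients in $A$. It is {\it solvable} in an $A$-algebra if the polynomials have a common zero there. Systems are over $D$ unless we say otherwise, and up to renaming variables there are countably many of them. Given a family $(K_i)_{i\in I}$ and a system $\Sigma$, set
$$Z(\Sigma)=\{i\in I:\Sigma\text{ is not solvable in }K_i\}.$$
We have $Z(\{1\})=I$. If $\Sigma$ and $\Sigma'$ are written in disjoint sets of variables, then
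$$Z(\Sigma)\cap Z(\Sigma')=Z(\{fg:f\in\Sigma,\ g\in\Sigma'\}).$$
Thus the sets $Z(\Sigma)$ are closed under finite intersections.

\begin{definition}
A family of $D$-fields indexed by a topological space is {\it semicontinuous} if every $Z(\Sigma)$ is closed.
\end{definition}

Since $D$ is Noetherian, this says that each finitely generated $D$-subalgebra of $K_x$ admits a homomorphism to $K_y$ for all $y$ near $x$. For algebraic extensions of a field it is the condition of \cite{HLW}. Its necessity is proved in the same way in general.

\begin{lemma}\label{lem: necessary}
Let $R$ be a regular ring. If a system $\Sigma$ over $R$ is solvable in $R/\m_x$, then there is an idempotent $e\notin\m_x$ such that $\{ef:f\in\Sigma\}$ is solvable in $R$. In particular, $\Sigma$ is solvable in $R/\m_y$ for all $y$ near $x$, and a family that is realizable on a space is semicontinuous.
\end{lemma}

\begin{proof}
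Lift a solution to a tuple $a$ in $R$. The elements $f(a)$, $f\in\Sigma$, vanish on a common clopen neighborhood of $x$. Let $e$ be the idempotent of this neighborhood.
\end{proof}

\subsection{Equivalent fields}
Two $D$-fields are {\it equivalent} if the same systems are solvable in both. A $D$-field is {\it algebraic} if it is algebraic over the quotient field of the image of $D$. Such a field is countable. The next lemma is standard in field arithmetic.

\begin{lemma}\label{lem: algebraic}
Let $K$ and $L$ be algebraic $D$-fields. If each system solvable in $K$ is solvable in $L$, then $K$ embeds in $L$. If $K$ and $L$ are equivalent, then they are isomorphic.
\end{lemma}

\begin{proof}
The systems $\{d\}$ and $\{dT-1\}$, $d\in D$, show that $D\to K$ and $D\to L$ have the same kernel $\p$. Let $k$ be the quotient field of $D/\p$. A finite extension $E$ of $k$ in $K$ is generated over $k$ by a finitely generated $D$-subalgebra. This subalgebra maps to $L$, and localizing gives an embedding $E\to L$. The sets of embeddings $E\to L$ thus form an inverse system of nonempty finite sets, and a point of the limit is an embedding $K\to L$. The last statement follows because every $k$-endomorphism of an algebraic extension of $k$ is surjective.
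\end{proof}

A subfield $L$ of $K$ is {\it existentially closed} in $K$ if every system over $L$ that is solvable in $K$ is solvable in $L$. In this case $L$ is algebraically closed in $K$, and if $L$ is a $D$-subfield, then $L$ and $K$ are equivalent. The union of a chain of existentially closed subfields is existentially closed. By the L\"owenheim--Skolem theorem, each countable subset of $K$ lies in a countable existentially closed subfield.

\section{Patching residue fields}\label{sec: patching}

We build realizations in three steps. The first produces a countable ring with the right spectrum, the second enlarges its residue fields, and the third adds points.

\subsection{Patching along partitions}
The ring in the next proposition is a direct limit of finite products, with one factor for each piece of a clopen partition. The fields from which the factors are taken may change from one partition to the next.

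\begin{proposition}\label{prop: patching}
Let $(K_x)_{x\in X}$ be a semicontinuous family of countable $D$-fields on a metrizable Stone space $X$, and let $X_0\subseteq X$ be countable. There is a countable regular $D$-algebra that realizes on $X$ a family $(L_x)_{x\in X}$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L_x$ is equivalent to $K_x$ for all $x\in X$.
\item $L_x\cong K_x$ for all $x\in X_0$.
\item If all the $K_x$ are algebraic, then $L_x\cong K_x$ for all $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a metric on $X$, a list $\Sigma_1,\Sigma_2,\ldots$ of the systems, and a sequence $x_1,x_2,\ldots$ in $X$ that includes all the points of $X_0$. Each countable ring that occurs below is given a fixed enumeration, with repetitions allowed.

We construct finite partitions $\PP_n$ of $X$ into nonempty clopen sets, each refining the one before, and a finitely generated $D$-algebra $A_W$ for each $W\in\PP_n$. Pieces of different partitions are regarded as distinct. Start with $\PP_0=\{X\}$ and $A_X=D$. For $n\ge1$ and $W\in\PP_n$, let $V$ denote the piece of $\PP_{n-1}$ containing $W$. We choose a point $z_W\in V$, take $A_W$ to be a subalgebra of $K_{z_W}$, and choose a homomorphism $A_V\to A_W$, subject to the following conditions.
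\begin{enumerate}[label=\textup{(\alph*)}]
\item $W$ has diameter at most $1/n$, and $A_W$ admits a homomorphism to $K_y$ for every $y\in W$.
\item Each of $\Sigma_1,\ldots,\Sigma_n$ that is solvable in $K_{z_W}$ is solvable in $A_W$.
\item If $k<n$ and $W\subseteq U\in\PP_k$, then the image in $A_W$ of each of the first $n$ elements of $A_U$ is zero or a unit.
\item If $x_k\in W$ with $k\le n$, then $z_W=x_k$ and $A_W$ contains the first $n$ elements of $K_{x_k}$. If moreover $k<n$, then $A_V\to A_W$ is the inclusion.
\end{enumerate}

Suppose stage $n-1$ is complete, and let $V\in\PP_{n-1}$. For each $z\in V$ choose a homomorphism $\phi_z:A_V\to K_z$, taking the inclusion if $z\in\{x_1,\ldots,x_{n-1}\}$. This is possible by (a) and (d), or trivially if $n=1$. Let $B_z\subseteq K_z$ be generated over $\phi_z(A_V)$ by the first $n$ elements of $K_z$, a solution of each of $\Sigma_1,\ldots,\Sigma_n$ that is solvable in $K_z$, and the inverses of the finitely many nonzero images called for in (c). By semicontinuity, $z$ has a clopen neighborhood $W_z\subseteq V$ of diameter at most $1/n$ such that $B_z$ maps to $K_y$ for all $y\in W_z$. We may assume that $W_z\setminus\{z\}$ contains none of $x_1,\ldots,x_n$.

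Cover $V$ by finitely many of the $W_z$, and shrink these to a clopen partition of $V$, discarding empty sets. For the piece $W$ obtained from $W_z$, put $z_W=z$ and $A_W=B_z$, with the map $\phi_z$. A piece containing $x_k$, $k\le n$, can only come from $W_{x_k}$. Hence (a)--(d) hold.

Now let
$$R=\varinjlim_n\ \prod_{W\in\PP_n}A_W\qquad\text{and}\qquad L_x=\varinjlim_n A_{W_n(x)},$$
where $W_n(x)$ is the piece of $\PP_n$ containing $x$. The ring $R$ is countable. Each $L_x$ is a direct limit of nonzero rings, so it is nonzero, and it is a field by (c). Let $e_W\in R$ be the idempotent of the factor $A_W$. The projection $R\to L_x$ is onto, and its kernel $\m_x$ is generated by the $e_W$ with $x\notin W$.

A prime ideal of $R$ omits exactly one $e_W$ from each partition. These pieces are nested and intersect in a single point $x$, so the prime ideal contains, and hence equals, $\m_x$. Since $e_W\notin\m_x$ if and only if $x\in W$, the map $\m_x\mapsto x$ is a well-defined continuous bijection $\Spec(R)\to X$. It is a homeomorphism because $\Spec(R)$ is quasicompact and $X$ is Hausdorff. As $\m_x$ is generated by idempotents, $R_{\m_x}=L_x$. Thus $R$ is regular.

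(1) A system that is solvable in $L_x$ is solvable in some $A_{W_n(x)}$, and so in $K_x$ by (a). Conversely, suppose $\Sigma$ is solvable in $K_x$. The points $z_{W_n(x)}$ lie in $W_{n-1}(x)$ and therefore converge to $x$. By semicontinuity and (b), $\Sigma$ is solvable in $A_{W_n(x)}$ for large $n$, and hence in $L_x$.

(2) If $x=x_k$, then by (d) the rings $A_{W_n(x)}$, $n\ge k$, form an increasing chain with union $K_x$.

(3) The kernels of $D\to A_{W_n(x)}$ form an ascending chain, so for large $n$ they equal the kernel $\p$ of $D\to L_x$. For such $n$, each element of $A_{W_n(x)}$ is a root of a nonzero polynomial over $D/\p$, and so is its image in $L_x$. Thus $L_x$ is algebraic, and Lemma~\ref{lem: algebraic} applies by (1).
\end{proof}

\subsection{Enlarging the residue fields}
We next replace all the residue fields by larger ones without changing the spectrum. The construction of the map $\phi$ in the proof is the familiar one based on countable saturation of reduced products; compare \cite{JO}.

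\begin{proposition}\label{prop: enlarging}
Suppose a family $(L_x)_{x\in X}$ of countable $D$-fields is realizable on a metrizable Stone space $X$. For each $x$, let $K_x$ be a field of cardinality at most $\aleph_1$ in which $L_x$ is existentially closed. Then $(K_x)_{x\in X}$ is realizable on $X$.
\end{proposition}

\begin{proof}
Let $R$ be a regular ring realizing $(L_x)$ on $X$, and fix $x\in X$. Since $X\setminus\{x\}$ is a countable disjoint union of clopen sets, $\m_x=\bigoplus_{n\in\N}e_nR$ for orthogonal idempotents $e_n$, possibly zero. Let
$$P=\prod_n e_nR\qquad\text{and}\qquad Q=P\Big/\bigoplus_n e_nR.$$
The map $R\to P$ makes $Q$ an $L_x$-algebra, possibly the zero ring.

Let $f_1,f_2,\ldots$ be polynomials over $Q$ in countably many variables, any finitely many of which have a common zero in $Q$. We claim that they all have a common zero. Lift the coefficients to $P$. For each $k$, the $n$th components of $f_1,\ldots,f_k$ have a common zero in $e_nR$ for all large $n$. For each $n$, choose such a zero with $k\le n$ as large as possible, assigning $0$ to the unused variables. These values of $k$ tend to infinity with $n$, so the chosen zeros define a common zero of all the $f_k$ in $Q$.

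Write $K_x=\bigcup_{\alpha<\omega_1}M_\alpha$, where the $M_\alpha$ form an increasing chain of countable existentially closed subfields, continuous at limit ordinals, and $M_0=L_x$. Every homomorphism $M_\alpha\to Q$ extends to $M_{\alpha+1}$. Indeed, $M_{\alpha+1}$ has a countable presentation over $M_\alpha$. Any finitely many of the relations have a common zero in $M_\alpha$, and hence in $Q$, so the claim applies. Transfinite recursion now gives an $L_x$-algebra homomorphism $\phi:K_x\to Q$.

Define an $R$-algebra
$$S_x=\{(c,p)\in K_x\times P:\phi(c)\text{ is the image of }p\text{ in }Q\}.$$
The projection $S_x\to K_x$ is onto, and $R\to S_x$ maps $\m_x$ isomorphically onto its kernel. Since $\m_xR_{\m_x}=0$, the localization of $S_x$ at $\m_x$ is $K_x$. Also $R\to S_x$ is injective with cokernel $K_x/L_x$, which is annihilated by $\m_x$. So for $y\ne x$ the localization of $S_x$ at $\m_y$ is $R_{\m_y}=L_y$.

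Finally, let $S$ be the tensor product over $R$ of all the $S_x$, that is, the direct limit of the finite tensor products. Localization commutes with this construction, so $S\otimes_RR_{\m_x}\cong K_x$ for every $x$. Hence exactly one prime ideal of $S$ lies over $\m_x$, and the localization of $S$ at that prime is $K_x$. Thus $S$ is regular, and the continuous bijection $\Spec(S)\to X$ is a homeomorphism.
\end{proof}

\subsection{Adding isolated points}
Given a family $(K_i)_{i\in I}$, we say that $J\subseteq I$ is {\it coinitial} if every $K_i$ contains a copy of some $K_j$ with $j\in J$. For finite $J$, the following lemma is the sufficient condition of Gilmer and Heinzer \cite{GH}.

\begin{lemma}\label{lem: adding}
If $J\subseteq I$ is coinitial and $R$ realizes $(K_j)_{j\in J}$, then $(K_i)_{i\in I}$ is realized by a ring whose spectrum consists of a closed copy of $\Spec(R)$ together with isolated points.
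\end{lemma}

\begin{proof}
For $i\notin J$, make $K_i$ an $R$-algebra through a map $R\to K_j\to K_i$ with $j\in J$. Let $N=\bigoplus_{i\notin J}K_i$, and give $S=R\oplus N$ the multiplication
$$(r,a)(r',a')=(rr',\,ra'+r'a+aa').$$
The prime ideals containing $N$ are those of $S/N=R$. Any other prime ideal omits the identity element $e_i$ of some $K_i$. Since $e_iS=K_i$, the only prime ideal omitting $e_i$ is $(1-e_i)S$. It is an isolated point with residue field $K_i$.
\end{proof}

\section{A well-ordering criterion}\label{sec: criterion}

For countable families, the results of the last section reduce the problem to that of finding a topology on the index set. We begin by solving this problem, which no longer involves fields. In the next statement, $I$ itself counts as the intersection of the empty collection.

\begin{proposition}\label{prop: order}
Let $C_1,C_2,\ldots$ be subsets of a nonempty set $I$, and consider the following conditions.
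\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I$ has a scattered compact Hausdorff topology in which every $C_k$ is closed.
\item $I$ has a well-ordering in which every nonempty intersection of finitely many $C_k$ has a largest element.
\end{enumerate}
Then \textup{(1)} implies \textup{(2)}, and the converse holds if $I$ is countable.
\end{proposition}

\begin{proof}
Given (1), choose a well-ordering in which points of smaller rank come earlier. By \ref{R2}, each nonempty closed set has a largest element.

Assume (2), with $I$ countable. We may suppose $I$ is infinite. List its elements without repetition as $y_0,y_1,\ldots$, where $y_0$ is the largest element, and put $I_n=\{y_0,\ldots,y_n\}$. For $m\ge0$ and $y\in I$, let
$$\mu_m(y)=\max\bigcap\{C_k:1\le k\le m,\ y\in C_k\}.$$
Then $\mu_m(y)\ge y$, the image $F_m$ of $\mu_m$ has at most $2^m$ elements, and $F_0=\{y_0\}$. For $n\ge1$, let $m(n)$ be the largest $m\le n$ such that $F_m\subseteq I_{n-1}$. Since each $F_m$ is finite, $m(n)$ tends to infinity. Define $r_n:I_n\to I_{n-1}$ to be the identity on $I_{n-1}$ and to send $y_n$ to $\mu_{m(n)}(y_n)$.

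The inverse limit $Y$ of the finite sets $I_n$ under the maps $r_n$ is a compact Hausdorff space. If $(x_n)\in Y$, then $x_{n-1}=r_n(x_n)\ge x_n$ for all $n$, so the sequence is eventually constant. Conversely, each $x\in I$ is the eventual value of exactly one sequence in $Y$, and this sequence has $x_n=x$ whenever $x\in I_n$. We may thus identify $Y$ with $I$. Being countable, $Y$ is scattered.

To see that $C_k$ is closed, let $x\notin C_k$. Choose $N$ such that $x\in I_N$ and $m(n)\ge k$ for all $n>N$. For these $n$, the map $r_n$ sends $C_k\cap I_n$ into $C_k$. Hence a sequence with eventual value in $C_k$ has its $N$th term in $C_k$. The sequences with $N$th term $x$ therefore form a neighborhood of $x$ that misses $C_k$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm: countable}
The following are equivalent for a countable family $(K_i)_{i\in I}$ of $D$-fields of cardinality at most $\aleph_1$.
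\begin{enumerate}[label=\textup{(\arabic*)}]
\item The family is realizable.
\item The family is semicontinuous for some compact Hausdorff topology on $I$.
\item $I$ has a well-ordering in which every nonempty set $Z(\Sigma)$ has a largest element.
\end{enumerate}
Moreover, the family is realizable on $I$ for every topology as in \textup{(2)}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem: necessary} shows that (1) implies (2). Conditions (2) and (3) are equivalent by Proposition~\ref{prop: order}, since the sets $Z(\Sigma)$ include $I$ and are closed under finite intersections.

Give $I$ a topology as in (2), so that it is a metrizable Stone space. Choose a countable existentially closed $D$-subfield $L_i$ of each $K_i$. The family $(L_i)$ has the same sets $Z(\Sigma)$ as $(K_i)$, so it is semicontinuous. It is realizable on $I$ by Proposition~\ref{prop: patching}(2), with $X_0=I$. By Proposition~\ref{prop: enlarging}, so is $(K_i)$.
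\end{proof}

\begin{example}\label{ex: CH}
Under the continuum hypothesis, the theorem fails for fields of cardinality $\aleph_2$. Let $D=\Z$, and consider the fields $\F_p$ in their natural order, followed by $K=\Q(t_\alpha:\alpha<\omega_2)$. A system that is solvable in $K$ is solvable in $\Q$, by specialization, and hence in all but finitely many $\F_p$. Thus (3) holds. In the spectrum of a regular ring $R$ realizing this family, the points of positive characteristic are isolated, so by compactness the remaining point is their limit. Therefore $R$ embeds in $\prod_p\F_p$, which forces $\aleph_2\le2^{\aleph_0}$.
\end{example}

Uncountable families are subject to a further restriction.

\begin{lemma}\label{lem: coinitial}
If a family $(K_x)_{x\in X}$ of countable $D$-fields is realizable on a scattered space $X$, then $X$ has a countable coinitial subset.
\end{lemma}

\begin{proof}
Let $R$ be a regular ring realizing the family on $X$. We prove the assertion for every nonempty clopen set $U\subseteq X$, by induction on the maximum of $\rk$ on $U$. Let $F$ be the finite set on which this maximum is attained.

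For $x\in F$, choose a set-theoretic section $s:K_x\to R$ of the residue map. The countably many elements
$$s(a+b)-s(a)-s(b),\qquad s(ab)-s(a)s(b),\qquad s(d\cdot1)-d\cdot1,$$
where $a,b\in K_x$ and $d\in D$, vanish at $x$. Their common zero set $G_x$ is a countable intersection of clopen sets, and for $y\in G_x$ the map $a\mapsto s(a)(y)$ embeds $K_x$ in $K_y$. The set $U\setminus\bigcup_{x\in F}G_x$ is a countable union of clopen sets that miss $F$. By induction each of these has a countable coinitial subset. The union of these subsets with $F$ is coinitial in $U$.
\end{proof}

\begin{theorem}\label{thm: scattered}
A family $(K_i)_{i\in I}$ of countable $D$-fields is realized by a ring with scattered spectrum if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I$ has a well-ordering in which every nonempty $Z(\Sigma)$ has a largest element, and
\item $I$ has a countable coinitial subset.
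\end{enumerate}
In particular, if $|I|<2^{\aleph_0}$, then \textup{(i)} and \textup{(ii)} characterize realizability.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem: necessary}, Proposition~\ref{prop: order} and Lemma~\ref{lem: coinitial}. Conversely, let $J$ be a countable coinitial subset that contains the largest element of each nonempty $Z(\Sigma)$. With the induced well-ordering, $(K_j)_{j\in J}$ satisfies Theorem~\ref{thm: countable}(3), so it is realized by a ring with countable spectrum. Lemma~\ref{lem: adding} then realizes the whole family by a ring with scattered spectrum. The last statement holds because a Stone space with fewer than $2^{\aleph_0}$ points is scattered.
\end{proof}

\begin{corollary}\label{cor: multiplicities}
Whether a family of fewer than $2^{\aleph_0}$ countable $D$-fields is realizable depends only on the set of isomorphism classes of its members.
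\end{corollary}

\begin{proof}
Suppose $(K_i)_{i\in I}$ satisfies (i) and (ii), and let $(K'_j)_{j\in J}$ have the same isomorphism classes. Clearly it satisfies (ii). Let $M\subseteq I$ be the set of largest elements of the nonempty $Z(\Sigma)$. Indices of isomorphic fields belong to the same sets $Z(\Sigma)$, so the fields indexed by $M$ are pairwise nonisomorphic. Hence there is an injection $h:M\to J$ with $K'_{h(i)}\cong K_i$. Well order $J\setminus h(M)$ arbitrarily, and place $h(M)$ after it in the order inherited from $M$. This ordering satisfies (i).
\end{proof}

\section{Algebraic families}\label{sec: algebraic}

We turn to families whose spectrum need not be scattered. The first theorem solves the problem of Heinzer, Lantz and Wiegand for algebraic extensions of a countable field on a metrizable space. It also allows mixed characteristics and certain transcendental extensions.

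\begin{theorem}\label{thm: metrizable}
A family $(K_x)_{x\in X}$ of algebraic $D$-fields on a metrizable Stone space $X$ is realizable on $X$ if and only if it is semicontinuous. The same holds if each $K_x$ has cardinality at most $\aleph_1$ and contains an existentially closed algebraic $D$-subfield.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem: necessary}. Sufficiency for algebraic fields is Proposition~\ref{prop: patching}(3). In the more general case, the algebraic subfields form a semicontinuous family, and we apply Proposition~\ref{prop: enlarging} to it.
\end{proof}

If we are free to change the topology, then metrizability is no longer needed.

\begin{theorem}\label{thm: algebraic}
A family $(K_i)_{i\in I}$ of algebraic $D$-fields, with $I$ of any cardinality, is realizable if and only if it is semicontinuous for some Stone topology on $I$.
\end{theorem}

\begin{proof}
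Only sufficiency requires proof. Fix such a topology, and let $\mathcal Z$ be the countable collection of closed sets $Z(\Sigma)$. Disjoint closed subsets of a Stone space are separated by a clopen set. Hence, in countably many steps, we can build a countable Boolean algebra $B$ of clopen sets with the following property: if $W\in B$ and $Z,Z'\in\mathcal Z$ satisfy $W\cap Z\cap Z'=\emptyset$, then some $V\in B$ contains $W\cap Z$ and misses $Z'$. Let $Y$ be the Stone space of $B$, which is metrizable, and let $q:I\to Y$ be the canonical continuous surjection.

We claim that a fiber of $q$ that meets both $Z$ and $Z'$ also meets $Z\cap Z'$. The fiber is the intersection of the members of $B$ that contain it. If it misses $Z\cap Z'$, then by compactness so does one such member $W$. The corresponding set $V\in B$ then separates two points of the fiber, which is impossible.

By the claim and compactness, each fiber $q^{-1}(y)$ has a point $s(y)$ that belongs to every $Z\in\mathcal Z$ meeting the fiber. For $Z\in\mathcal Z$, the set $\{y:s(y)\in Z\}$ equals $q(Z)$ and so is closed. Thus $(K_{s(y)})_{y\in Y}$ is semicontinuous, and it is realizable by Theorem~\ref{thm: metrizable}. If $q(i)=y$, then each system solvable in $K_{s(y)}$ is solvable in $K_i$, so $K_{s(y)}$ embeds in $K_i$ by Lemma~\ref{lem: algebraic}. Therefore $s(Y)$ is coinitial, and Lemma~\ref{lem: adding} completes the proof.
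\end{proof}

Over an algebraically closed base, we can dispense with algebraicity altogether.

\begin{corollary}
Suppose $D$ is a countable algebraically closed field. A family $(K_i)_{i\in I}$ of countable extensions of $D$ is realizable if and only if $|I|\ge2^{\aleph_0}$ or $I$ has a countable coinitial subset.
\end{corollary}

\begin{proof}
By the Nullstellensatz, $D$ is existentially closed in each $K_i$, so each $Z(\Sigma)$ is empty or equal to $I$. If $|I|<2^{\aleph_0}$, the assertion follows from Theorem~\ref{thm: scattered}. Otherwise, since there are at most $2^{\aleph_0}$ countable $D$-fields up to isomorphism, $I$ has a coinitial subset of cardinality exactly $2^{\aleph_0}$. Identify it with the Cantor set, and apply Theorem~\ref{thm: metrizable} and Lemma~\ref{lem: adding}.
\end{proof}

The next three examples show that the first statement of Theorem~\ref{thm: metrizable} needs each of its hypotheses. We write $S^*=S\cup\{\infty\}$ for the one-point compactification of a discrete set $S$.

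\begin{example}
{\it Metrizability is needed, even for number fields of degree at most $8$.} Let $D=\Q$ and $X=\N^*\times\omega_1^*$, with $\omega_1$ discrete. Put $f(n,\alpha)=1$ if $\alpha$ is a limit ordinal and $f(n,\alpha)=(-1)^n$ otherwise. With $L=\Q(i)$, define
\begin{align*}
K_{\infty,\infty}&=L, & K_{n,\infty}&=L\big(\sqrt{2+i}\,\big),\\
K_{\infty,\alpha}&=L\big(\sqrt{3+2i}\,\big), & K_{n,\alpha}&=L\big(\sqrt{2+i},\sqrt{3+2f(n,\alpha)i}\,\big).
\end{align*}
Each $K_x$ embeds in $K_y$ for all $y$ near $x$, so the family is semicontinuous. The elements $2\pm i$ and $3\pm2i$ are pairwise nonassociate Gaussian primes. By Kummer theory, exactly one element of each conjugate pair is a square in $K_{n,\alpha}$.

Suppose $R$ realizes the family on $X$. Patching the local solutions from Lemma~\ref{lem: necessary} along a clopen partition gives $j\in R$ with $j^2=-1$. Write $j(x)=\varepsilon(x)i$, where $\varepsilon(x)=\pm1$. The element $2+\varepsilon(n,\infty)j$ is a square at $(n,\infty)$, and hence near it. So for each $n$ we have $\varepsilon(n,\alpha)=\varepsilon(n,\infty)$ for all but finitely many $\alpha$. Similarly, $3+2\varepsilon(\infty,\alpha)j$ is a square near $(\infty,\alpha)$, so for each $\alpha$ we have $\varepsilon(\infty,\alpha)\varepsilon(n,\alpha)=f(n,\alpha)$ for large $n$. Consequently, for all $\alpha$ outside a countable set,
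$$f(n,\alpha)=\varepsilon(\infty,\alpha)\,\varepsilon(n,\infty)\quad\text{for large }n.$$
Comparing a limit and a successor ordinal outside this set, we find that $(-1)^n$ is eventually constant, a contradiction.
\end{example}

\begin{example}
{\it Algebraicity is needed, even for two function fields.} Let $D=\F_3$, and let $K$ and $K'$ be the function fields of the elliptic curves $y^2=x^3-x$ and $y^2=x^3+x$. The curves are $2$-isogenous \cite[Example III.4.5]{Sil}, so each field embeds in the other. The fields are not isomorphic, since the groups of rational points are $(\Z/2\Z)^2$ and $\Z/4\Z$. Neither field has a proper existentially closed subfield. Indeed, such a subfield is relatively algebraically closed, so it could only be $\F_3$, in which $(T^3-T)U=1$ has no solution.

Each of the $2^{2^{\aleph_0}}$ ways of assigning $K$ or $K'$ to the points of the Cantor set $X$ is a semicontinuous family. Suppose $R$ realizes one of them on $X$. Choose a countable subring $R_0$ containing all the idempotents, such that each system over $R_0$ that is solvable in $R$ is solvable in $R_0$. Then $R_0$ is regular with spectrum $X$. By Lemma~\ref{lem: necessary} its residue fields are existentially closed in those of $R$, and hence equal to them. Up to isomorphism there are only $2^{\aleph_0}$ pairs consisting of a countable ring and a homeomorphism of its spectrum with $X$. So at most $2^{\aleph_0}$ of these families are realizable on $X$.
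\end{example}

\begin{example}
{\it Countability of the base is needed, even for a convergent sequence.} By Hausdorff's gap theorem \cite{Hau}, there are sets $A_\alpha,B_\alpha\subseteq\N$, for $\alpha<\omega_1$, such that every $A_\alpha\cap B_\beta$ is finite, but no $C\subseteq\N$ makes all the sets $A_\alpha\setminus C$ and $B_\alpha\cap C$ finite. Let $L=\Q(s_\alpha,t_\alpha:\alpha<\omega_1)$, let $\sigma$ be the involution exchanging each $s_\alpha$ with $t_\alpha$, and take as base the fixed field $F$ of $\sigma$. Define algebraic extensions of $F$, indexed by $\N^*$, by
$$K_\infty=L(\sqrt{s_\alpha}:\alpha<\omega_1),\qquad K_n=L\big(\{\sqrt{s_\alpha}:n\notin B_\alpha\}\cup\{\sqrt{t_\alpha}:n\notin A_\alpha\}\big).$$
For finite $S\subseteq\omega_1$, every large $n$ lies outside $\bigcup_{\alpha\in S}B_\alpha$ or outside $\bigcup_{\alpha\in S}A_\alpha$. Accordingly the identity or $\sigma$ extends to an embedding of $L(\sqrt{s_\alpha}:\alpha\in S)$ in $K_n$. So the family is semicontinuous.

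Suppose an $F$-algebra $R$ realizes it on $\N^*$. Put $\delta=s_0-t_0$, and choose $d\in R$ with $d(\infty)=\delta$. Since $\delta^2\in F$, we have $d(n)=\pm\delta$ for large $n$. Let $C=\{n:d(n)=\delta\}$. Given $\alpha$, write $s_\alpha=a+b\delta$ and $t_\alpha=a-b\delta$ with $a,b\in F$. The element $a+bd$ is a square at $\infty$, hence at all large $n$. By Kummer theory, $n\notin B_\alpha$ for large $n\in C$, and $n\notin A_\alpha$ for large $n\notin C$. This contradicts the choice of the $A_\alpha$ and $B_\alpha$.
\end{example}

\section{Complexity of the realization problem}\label{sec: complexity}

In this section $D=\Z$, and $\Omega$ is the algebraic closure of $\F_p$ for a fixed prime $p$. We show that subfields of $\Omega$ already exhibit the full difficulty of Proposition~\ref{prop: order}.

\begin{definition}
Let $(C_\ell)$ be a collection of subsets of a set $I$, indexed by the prime numbers. The {\it associated family} is $(K_x)_{x\in I}$, where $K_x\subseteq\Omega$ is generated by the fields $\F_{p^\ell}$ for which $x\notin C_\ell$.
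\end{definition}

Note that $\F_{p^\ell}$ embeds in $K_x$ if and only if $x\notin C_\ell$. In particular, if every singleton occurs among the $C_\ell$, then no member of the family embeds in another.

\begin{lemma}\label{lem: coding}
The associated family is realizable if and only if $I$ has a Stone topology in which every $C_\ell$ is closed.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem: necessary}. Conversely, fix such a topology. An element $a\in\Omega$ lies in $K_x$ if and only if its degree over $\F_p$ is squarefree and $x\notin C_\ell$ for each prime $\ell$ dividing this degree. So $\{x:a\in K_x\}$ is open, and $x\mapsto K_x$ is continuous for the Zariski topology on the set of subrings of $\Omega$. By \cite[Lemma 6.8 and Theorem 6.9]{CO}, the patch algebra of this map has Pierce spectrum $I$ and Pierce stalk $K_x$ at $x$. A ring whose Pierce stalks are fields is regular, and these stalks are its residue fields.
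\end{proof}

Given a finite set $G\subseteq I$ and a sequence $S=(s_k)$ of distinct points of $I$, put
$$C(G,S,m)=G\cup\{s_k:k\ge m\}.$$
Requiring these sets to be closed imposes an inequality between ranks.

\begin{lemma}\label{lem: rank}
If $I$ is a scattered compact Hausdorff space and $C(G,S,m)$ is closed for every $m$, then $\rk(s_k)<\max_{x\in G}\rk(x)$ for some $k$.
\end{lemma}

\begin{proof}
An accumulation point of $S$ lies in every $C(G,S,m)$, and hence in $G$. Apply \ref{R1} at this point.
\end{proof}

Our first application shows that the cardinal bound in Corollary~\ref{cor: multiplicities} is exact.

\begin{example}\label{ex: multiplicities}
Let $I_\kappa$ consist of the finite sequences of natural numbers together with $\kappa$ further points. For a finite sequence $t$, let $S_t=(t^\frown k)_{k\in\N}$ be the sequence of its one-term extensions. Index the sets $C(\{t\},S_t,m)$ by the primes, and form the associated family. All the further points receive the same field, the compositum of all the $\F_{p^\ell}$. We claim that this family is realizable if and only if $\kappa\ge2^{\aleph_0}$.

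If $\kappa<2^{\aleph_0}$, a topology as in Lemma~\ref{lem: coding} would be scattered. By Lemma~\ref{lem: rank}, every $t$ would have an extension of smaller rank, which is impossible. If $\kappa=2^{\aleph_0}$, identify $I_\kappa$ with the set of all finite and infinite sequences. Sending a sequence to its set of finite initial segments identifies $I_\kappa$ with a closed subset of $2^{\N^{<\omega}}$. In this Stone space $S_t$ converges to $t$, so Lemma~\ref{lem: coding} applies. Larger $\kappa$ are covered by Lemma~\ref{lem: adding}.
\end{example}

We recall some terminology from \cite[\S37]{Kec}. A subset of a Polish space is $\Sig$ if it is a projection of a coanalytic set. It is {\it $\Sig$-complete} if, in addition, every $\Sig$ subset of $\N^\omega$ is its preimage under a continuous map. A {\it tree} on $2\times\N$ is a set $T$ of pairs $(s,t)\in2^n\times\N^n$, $n\ge0$, that is closed under taking initial segments. For $a\in2^\omega$, let $T(a)$ be the tree of all $t$ such that $(s,t)\in T$ for some initial segment $s$ of $a$. By the tree representation of coanalytic sets, the set
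$$\mathcal T=\{T:T(a)\text{ has no infinite branch for some }a\in2^\omega\}$$
is $\Sig$-complete. (The quantifier may be taken over $2^\omega$ because $\N^\omega$ embeds in $2^\omega$ as a $G_\delta$ set.)

We express membership in $\mathcal T$ by inequalities of the kind in Lemma~\ref{lem: rank}. Let $V$ be a countable set consisting of a symbol $\theta$, symbols $u_s$ for the finite binary sequences $s$, and symbols $v_{s,t}$ for $(s,t)\in2^n\times\N^n$, $n\ge0$. The {\it constraints} of a tree $T$ are the following pairs $(w,F)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\theta,\{u_s:s\in2^n\})$, for each $n\ge0$;
\item $(u_{s'},\{v_{s,t}\})$, whenever $s'$ extends or equals $s$;
\item $(v_{s',t'},\{v_{s,t},\theta\})$, whenever $(s',t')\in T$ is a one-term extension of $(s,t)$.
\end{enumerate}
A {\it solution} of the constraints is an ordinal-valued function $\rho$ on $V$ such that $\rho(w)<\max\rho(F)$ for each of these pairs.

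\begin{lemma}\label{lem: constraints}
The constraints of $T$ have a solution if and only if $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $\rho$ be a solution. By (a), there are sequences $s'$ of every length with $\rho(u_{s'})>\rho(\theta)$. K\"onig's lemma gives $a\in2^\omega$ such that each initial segment of $a$ is an initial segment of some such $s'$. By (b), $\rho(v_{s,t})>\rho(\theta)$ whenever $s$ is an initial segment of $a$. If $b$ were an infinite branch of $T(a)$, then by (c) the ordinals $\rho(v_{a|n,\,b|n})$ would decrease strictly. Thus $T\in\mathcal T$.

Conversely, suppose $T(a)$ has no infinite branch. There is an ordinal-valued function $h$ on $T(a)$ that decreases strictly under proper extension. Set $h=0$ outside $T(a)$. Put $\rho(\theta)=2$ and
$$\big(\rho(u_s),\rho(v_{s,t})\big)=
\begin{cases}
(3,\,4+h(t)) & \text{if $s$ is an initial segment of $a$,}\\
(0,\,1) & \text{otherwise.}
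\end{cases}$$
Then (a) holds because $\rho(u_{a|n})=3$. In (b), if $s$ is an initial segment of $a$, then $\rho(u_{s'})\le3<\rho(v_{s,t})$; if not, then neither is $s'$, and the inequality reads $0<1$. In (c), if $s'$ is an initial segment of $a$, then $t,t'\in T(a)$ and $h(t')<h(t)$; if not, then $\rho(v_{s',t'})=1<\rho(\theta)$.
\end{proof}

The sequences $(K_i)_{i\in\N}$ of subfields of $\Omega$ form a closed subspace of $2^{\N\times\Omega}$, and hence a Polish space.

\begin{theorem}\label{thm: complete}
The set of realizable sequences of subfields of $\overline{\F}_p$ is $\Sig$-complete. In particular, it is neither analytic nor coanalytic, and its complement is not $\Sig$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: countable}, a sequence is realizable if and only if there is a relation on $\N$ that is a well-ordering and gives each nonempty $Z(\Sigma)$ a largest element. The first requirement is coanalytic and the second is Borel. So the set is $\Sig$.

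For completeness, we reduce $\mathcal T$ to it. Let $I=(V\times\N)\cup\{\infty\}$, identified once and for all with $\N$. A {\it lift} of a constraint $(w,F)$ is a pair $c=(w,G)$, where $G\subseteq V\times\N$ projects bijectively onto $F$. The constraints of the full tree, which include those of every tree, have countably many lifts. For each of these lifts $c=(w,G)$, choose a sequence $S_c$ of distinct points of $\{w\}\times\N$, in such a way that different lifts receive disjoint sequences. Assign the primes bijectively to the points of $I$ and the pairs $(c,m)$ with $m\in\N$.

Let $T$ be a tree. If $\ell$ is assigned to a point $x$, put $C_\ell=\{x\}$. If $\ell$ is assigned to $(c,m)$, where $c=(w,G)$, put $C_\ell=C(G,S_c,m)$ when $c$ lifts a constraint of $T$, and $C_\ell=\emptyset$ otherwise. Let $\mathcal K_T$ be the associated family. Each $C_\ell$ depends on the membership in $T$ of at most one node, and whether a given element of $\Omega$ lies in $K_x$ depends on finitely many $C_\ell$. Hence $T\mapsto\mathcal K_T$ is continuous. By Lemma~\ref{lem: constraints}, it remains to show that $\mathcal K_T$ is realizable if and only if the constraints of $T$ have a solution.

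Suppose $\mathcal K_T$ is realizable. By Lemma~\ref{lem: coding}, $I$ has a Stone topology in which all the $C_\ell$ are closed, and this topology is scattered because $I$ is countable. Define
$$\rho(v)=\min_{k\in\N}\rk(v,k)\qquad(v\in V).$$
Given a constraint $(w,F)$ of $T$, choose a lift $c=(w,G)$ whose points attain these minima. Lemma~\ref{lem: rank} gives a term of $S_c$ of rank less than $\max\rho(F)$. This term lies in $\{w\}\times\N$, so $\rho(w)<\max\rho(F)$.

Conversely, let $\rho$ be a solution. Well order $I$ so that $\infty$ is last and $(v,k)<(v',k')$ whenever $\rho(v)<\rho(v')$. If $c=(w,G)$ lifts a constraint of $T$, then every term of $S_c$ precedes the largest element of $G$. So each $C(G,S_c,m)$ has a largest element. Since the sequences $S_c$ are pairwise disjoint, an intersection of finitely many $C_\ell$ is one of these sets, a finite set, or $I$. Thus it has a largest element whenever it is nonempty. By Proposition~\ref{prop: order} and Lemma~\ref{lem: coding}, $\mathcal K_T$ is realizable.
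\end{proof}

\end{document}
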